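\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{conj}[Th]{Conjecture}
\numberwithin{equation}{section}

\title{Eigenvalue gaps of randomly perturbed matrices}
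\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how well noise separates the eigenvalues of an arbitrary non normal $n\times n$ matrix. If Gaussian noise of variance $\sigma^2$ is added to each entry, then the probability that two eigenvalues lie within $\eps\sigma$ of each other is at most
$$n\eps^4/4\ \text{ in the complex case},\qquad Cn\eps^2\ \text{ in the real case}.$$
Both orders are optimal, and they persist for all matrices with a semiconvex log-density. For complex Gaussian noise we prove more: whatever the initial matrix, every correlation function of the eigenvalues is bounded by that of the infinite Ginibre process.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Setup and main results}
Let $\K$ be $\R$ or $\C$, and set $\beta=1$ or $\beta=2$ accordingly. Let $X$ be a random $n\times n$ matrix over $\K$, $n\ge2$, with a positive density $f$. Writing $\|M\|^2=\Tr M^*M$, we assume that for some $\sigma>0$,
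\begin{equation}\label{H}
M\longmapsto \log f(M)+\frac{\beta}{2\sigma^2}\|M\|^2\quad\text{is convex.}
\end{equation}
Neither independence nor invariance is required.

The main example is $X=A+\sigma G$, where $A$ is any matrix over $\K$ and $G$ has independent standard Gaussian entries in $\K$ (so that $\E|G_{ij}|^2=1$). One may also replace $\sigma G$ by a matrix whose entries are independent with densities $\me^{-w}$, where $\nabla^2w\le\beta/\sigma^2$. This covers the logistic, Student and Cauchy laws.

The eigenvalues $\lambda_1,\ldots,\lambda_n$ of $X$ are almost surely distinct. We are interested in
$$\gap(X):=\min_{i\ne j}|\lambda_i-\lambda_j|,$$
and we also set $\spr(X):=\max_i|\lambda_i|$. The letters $C,c$ denote positive absolute constants, which may change from line to line. The area of a Borel set $S\subset\C$ is $|S|$, and $D(z,r)$ is the closed disk of center $z$ and radius $r$.

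Our first result bounds the lower tail of the gap.

\begin{Th}\label{thGap}
Assume \eqref{H} and let $\eps>0$.
\begin{itemize}
\item[(i)] If $\K=\C$, then $\p(\gap(X)\le\eps\sigma)\le Cn\eps^4$.
\item[(ii)] If $\K=\R$, then $\p(\gap(X)\le\eps\sigma)\le Cn\eps^2$. More precisely, for any $L\in[1,\infty]$,
\begin{equation}\label{eqReal}
\p\big(\gap(X)\le\eps\sigma,\ \spr(X)\le L\sigma\big)\le C\big(\min(n,L)\,\eps^2+n\eps^4\big).
\end{equation}
\end{itemize}
In both cases, the mean number of non real eigenvalues in a Borel set $S$ is at most $C|S|/\sigma^2$.
\end{Th}

\begin{rmk}\label{remOpt}
The orders $n\eps^4$ and $n\eps^2$ cannot be improved. Take $\sigma=1$ and $A=t\operatorname{diag}(1,1,2,2,3,3,\ldots)$. As $t\to\infty$, the two eigenvalues of $A+G$ near $jt$, shifted by $-jt$, converge to those of the $j$-th diagonal $2\times2$ block of $G$. These blocks are independent. For $\eps\le1$, each has a gap smaller than $\eps$ with probability at least $c\eps^{2\beta}$, by \eqref{eqMixGauss} and \eqref{eqBlock} below. Together with Theorem \ref{thGap}, this gives
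$$c\min(1,n\eps^{2\beta})\le\sup_A\p\big(\gap(A+\sigma G)\le\eps\sigma\big)\le C\min(1,n\eps^{2\beta}),\qquad 0<\eps\le1.$$
\end{rmk}

Our second result is an exact inequality for complex Gaussian noise. The $k$-point correlation function $\rho_k$ of the eigenvalues is the density of the measure $\E\sum\delta_{(\lambda_{i_1},\ldots,\lambda_{i_k})}$, where the sum runs over distinct indices. The infinite Ginibre process is the point process with correlation functions
$$\rho_k^\infty(z_1,\ldots,z_k):=\det\Big[\frac1\pi\,\me^{z_i\bar z_j-|z_i|^2/2-|z_j|^2/2}\Big]_{1\le i,j\le k}.$$
We set $\rho_0=\rho_0^\infty=1$.

\begin{Th}\label{thGin}
Let $\K=\C$ and $X=A+G$, with $A$ arbitrary. For any $k\ge0$ and any distinct $z_1,\ldots,z_{k+1}\in\C$,
\begin{equation}\label{eqRatio}
\frac{\rho_{k+1}(z_1,\ldots,z_{k+1})}{\rho^\infty_{k+1}(z_1,\ldots,z_{k+1})}\le\frac{\rho_k(z_1,\ldots,z_k)}{\rho_k^\infty(z_1,\ldots,z_k)}.
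\end{equation}
In particular, $\rho_k\le\rho_k^\infty$ for all $k$.
\end{Th}

\begin{cor}\label{corGin}
Let $\K=\C$ and $X=A+\sigma G$, with $A$ arbitrary.
\begin{itemize}
\item[(i)] The mean number of eigenvalues in a Borel set $S$ is at most $|S|/(\pi\sigma^2)$.
\item[(ii)] The mean number of unordered pairs of eigenvalues at distance at most $\eps\sigma$ is at most $n\eps^4/4$. Hence $\p(\gap(X)\le\eps\sigma)\le n\eps^4/4$.
\item[(iii)] For $z\in\C$, $r\le1$ and $k\ge1$, the disk $D(z,r\sigma)$ contains $k$ eigenvalues or more with probability at most $4r^{k(k+1)}/(1!\,2!\cdots k!)$.
\end{itemize}
\end{cor}

\begin{rmk}
For $A=0$, the functions $\rho_k$ converge to $\rho_k^\infty$ in the bulk as $n\to\infty$ \cite{Gin}. Thus $\sup_{n,A}\rho_k=\rho_k^\infty$, and the constants in the bounds on means in (i) and (ii) are the best possible. In this sense pure noise is the worst case.
\end{rmk}

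\begin{rmk}
In numerical analysis one usually takes $\|A\|_{\mathrm{op}}\le1$ and $\sigma=\gamma/\sqrt n$ with $\gamma\le1$. The probability that $\gap(A+\sigma G)\le s$ is then at most
$$\frac{n^3s^4}{4\gamma^4}\quad(\K=\C),\qquad C\Big(\frac{n^{3/2}s^2}{\gamma^3}+\frac{n^3s^4}{\gamma^4}\Big)+\me^{-n/2}\quad(\K=\R).$$
The second bound is \eqref{eqReal} with $L=4\sqrt n/\gamma$, combined with the standard estimate $\p(\|G\|_{\mathrm{op}}>3\sqrt n)\le\me^{-n/2}$. For fixed $\gamma$, the gap is therefore at least of order $n^{-3/4}$ over both fields. This is its order when $A=0$ \cite{SJ,LM}.
\end{rmk}

\subsection{Background}
Bounds on the density of eigenvalues, and on the probability of finding several of them in a small set, are known as Wegner and Minami estimates. For a Hermitian matrix perturbed by a GOE or GUE matrix, Aizenman, Peled, Schenker, Shamis and Sodin \cite{APSSS} proved such estimates uniformly in the initial matrix.

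The non normal problem came to the fore with the work of Banks, Garza-Vargas, Kulkarni and Srivastava \cite{BGKS1}. They proved an inverse polynomial lower bound on $\gap(A+\sigma G)$ for complex $G$, which is one of the two probabilistic inputs of their diagonalization algorithm. Real noise, and more generally independent entries with bounded densities, were treated in \cite{BGKS2} and by Jain, Sah and Sawhney \cite{JSS}. For matrices with i.i.d.\ entries and no density, see \cite{Ge,LO}. These works go through the small singular values of $X-z$ and a net of points $z$, and the resulting exponents do not match those known for $A=0$ \cite{SJ,LM}. To our knowledge, the optimal order for general $A$ was open over both fields, even for Gaussian noise.

For the density of eigenvalues, Erd\H{o}s and Ji \cite{EJ} obtained a bound that is optimal up to a factor $n^{o(1)}$, for independent entries with bounded densities. In the large $n$ limit, the Brown measure of an operator plus a free circular element of variance $t$ has density at most $1/(\pi t)$ \cite{Zh,BYZ}. Corollary \ref{corGin}(i) shows that the corresponding bound holds exactly in every dimension. Our assumption \eqref{H} allows dependent entries, but it does not contain those of \cite{BGKS2,JSS,EJ}. In particular, we prove nothing about compactly supported noise, or about real noise added to a non real matrix.

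Our starting point is the method of Benaych-Georges and Zeitouni \cite{BZ}. They write $X=UTU^*$ in Schur form, order the diagonal of $T$ to suit the question, freeze that diagonal, and apply convexity to the remaining entries of $T$. We exchange the roles. We freeze $U$ and the entries above the diagonal, and apply convexity to the diagonal. Although $X$ has no invariance, the eigenvalues then form a Coulomb gas with a subharmonic perturbation. Schur coordinates for matrices with a Gaussian component have also been used to prove bulk universality \cite{MO}.

That subharmonic perturbations cannot compress a Coulomb gas is the theme of Lieb, Rougerie and Yngvason \cite{LRY} and of Thoma \cite{Th}. Lemmas \ref{lemSpread} and \ref{lemGas} adapt Thoma's isotropic averaging argument, so as to allow for the repulsion from the real axis. Lemma \ref{lemPauli} is the usual Pauli bound for the lowest Landau level, with the observation that vanishing on the diagonals can replace antisymmetry.

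\subsection{A conjecture}
Theorem \ref{thGin} compares correlation functions. It suggests that the point processes themselves can be compared.

\begin{conj}
For any complex matrix $A$, the spectrum of $A+G$ can be coupled with the infinite Ginibre process so as to be almost surely contained in it.
\end{conj}

For $A=0$ this follows from Goldman's domination theorem for determinantal processes \cite{Go}. We have no proof for general $A$, and the conjecture is not used below.

\section{Proofs}
We rely on the change of variables of Theorem \ref{thSchur} and on Lemma \ref{lemConv}, both in the appendix. By scaling, we take $\sigma=1$, so that
$$f(M)=\me^{-\beta\|M\|^2/2}g(M),\qquad\text{with $\log g$ convex.}$$
We write $\Delta(\zeta):=\prod_{i<j}(\zeta_i-\zeta_j)$, and $\ud\zeta$ for Lebesgue measure. For $u>0$ and $\zeta\in\C$, set
$$h_u(\zeta):=\frac{|\Im\zeta|}{\sqrt{u+(\Im\zeta)^2}},\qquad h_0(\zeta):=1.$$

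\begin{Def}
A probability density on $\C^m$ is \emph{repulsive} if it has the form
\begin{equation}\label{eqRep}
p(\zeta)=|\Delta(\zeta)|^2\,\me^{\varphi(\zeta)}\prod_{j=1}^m h_{u_j}(\zeta_j)\,\me^{-|\zeta_j|^2},
\end{equation}
where $u_1,\ldots,u_m\ge0$ and $\varphi:\C^m\to[-\infty,\infty)$ is upper semicontinuous and subharmonic (or identically $-\infty$) in each variable.
\end{Def}

Such a density need not be symmetric. Conditioning on one coordinate $\zeta_i$ yields a repulsive density on $\C^{m-1}$, because the terms $\log|\zeta_j-\zeta_i|^2$ can be absorbed in $\varphi$.

The proof of Theorem \ref{thGap} uses four lemmas. The first one explains the definition.

\begin{lem}\label{lemMix}
If $\K=\C$, the eigenvalues of $X$, listed in uniformly random order, are distributed according to a mixture of repulsive densities.

If $\K=\R$, choose one eigenvalue in each non real conjugate pair by tossing independent fair coins, and list the chosen eigenvalues $\zeta_1,\ldots,\zeta_m$ in uniformly random order. Given $m\ge1$, their law is a mixture of repulsive densities.
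\end{lem}

\begin{proof}
Let $\K=\C$. A matrix with simple spectrum has one invariant complete flag for each ordering of its eigenvalues. Apply Theorem \ref{thSchur} with blocks of size one, and write $T=\operatorname{diag}(\lambda)+N$ with $N$ strictly upper triangular. The law of the randomly ordered spectrum is the $\lambda$-marginal of the probability measure proportional to
$$|\Delta(\lambda)|^2f(UTU^*)\,\ud\lambda\,\ud N\,\ud U.$$
Given $(U,N)$, the density of $\lambda$ is proportional to $|\Delta(\lambda)|^2\me^{-\sum|\lambda_j|^2}g(UTU^*)$. As $UTU^*$ is affine in $\lambda$, the last factor is log-convex. This is \eqref{eqRep} with all $u_j=0$.

Let $\K=\R$. Apply Theorem \ref{thSchur} with block sizes $(2,\ldots,2,n-2m)$, omitting the last block if $n=2m$. Restrict to flags for which $B_1,\ldots,B_m$ have non real eigenvalues and $B_{m+1}$ has only real ones. A matrix with simple spectrum has $m!$ such flags if it has exactly $m$ conjugate pairs, and none otherwise.

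Freeze $U$, the off-diagonal blocks and $B_{m+1}$. Let $P$ be the characteristic polynomial of $B_{m+1}$, or $P=1$ if that block is absent. Then $g(UTU^*)$ is a log-convex function of $B_1,\ldots,B_m$. Use the coordinates \eqref{eqBlock} in each of these blocks, average as in Lemma \ref{lemConv}, and freeze also $u_1,\ldots,u_m$. By \eqref{eqEll}, the points $\zeta_j=x_j+\ii y_j$ have a density proportional to
$$\prod_{i<j}|\zeta_i-\zeta_j|^2|\zeta_i-\bar\zeta_j|^2\ \prod_j|P(\zeta_j)|^2h_{u_j}(\zeta_j)\me^{-|\zeta_j|^2}\ \cdot\ \bar g\Big(x,\big(\sqrt{u_j+y_j^2}\big)_j,(\sqrt{u_j})_j\Big).$$
This expression is even in each $y_j$, so after the coin tosses it is valid on all of $\C^m$. The last factor is log-convex by Lemma \ref{lemConv}. The functions $\log|\zeta_i-\bar\zeta_j|$ and $\log|P(\zeta_j)|$ are subharmonic in each variable. Hence the density is repulsive.
\end{proof}

We shall use twice the following inequality. For $y\in\R$ and $R>0$,
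\begin{equation}\label{eqSin}
\frac1{2\pi}\int_0^{2\pi}\log|y+R\sin\theta|\,\ud\theta\ge\log\frac{\max(|y|,R)}2 .
\end{equation}
Indeed, $|y+R\sin\theta|=\frac R2|\xi^2+2\ii(y/R)\xi-1|$ with $\xi=\me^{\ii\theta}$. This quadratic polynomial has a root of modulus at least $|y|/R$, and \eqref{eqSin} follows from Jensen's formula.

\begin{lem}\label{lemSpread}
Let $p$ be repulsive, $R>0$ and $I\subset\{1,\ldots,m\}$. Let $\omega_j$, $j\in I$, be independent and uniform on the unit circle, and let $\omega_j=0$ for $j\notin I$. Let $\mathcal P$ be any set of pairs $\{i,j\}$, each of which meets $I$. Then for all $\zeta\in\C^m$,
\begin{equation}\label{eqSpread}
p(\zeta)\le\me^{|I|(R^2+1)}\prod_{\{i,j\}\in\mathcal P}\frac{|\zeta_i-\zeta_j|^2}{R^2}\ \cdot\ \E_\omega\,p(\zeta+R\omega).
\end{equation}
\end{lem}

\begin{proof}
Set $\zeta'=\zeta+R\omega$. We examine the mean of the logarithm of each factor of $p(\zeta')$.

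For $\{i,j\}\in\mathcal P$, averaging first over an index in $I$ gives $\E_\omega\log|\zeta_i'-\zeta_j'|\ge\log R$. The other factors of $|\Delta|^2$, and $\me^\varphi$, have logarithms that are subharmonic in each variable, so their means are at least their values at $\zeta$. For $j\in I$, we have $\E_\omega|\zeta_j'|^2=|\zeta_j|^2+R^2$.

There remains the factor $h_u(\zeta_j')$ for $j\in I$ and $u=u_j>0$. Put $y=\Im\zeta_j$ and $Y=\max(|y|,R)$. By concavity,
$$\E_\omega\log\big(u+(\Im\zeta_j')^2\big)\le\log(u+y^2+R^2/2)\le\log\big(\tfrac32(u+Y^2)\big).$$
Since $Y/\sqrt{u+Y^2}\ge h_u(\zeta_j)$, this and \eqref{eqSin} yield
$$\E_\omega\log h_u(\zeta_j')\ge\log h_u(\zeta_j)-\log\sqrt6\ge\log h_u(\zeta_j)-1.$$
Adding these estimates and using $\E_\omega p(\zeta')\ge\exp\E_\omega\log p(\zeta')$ gives \eqref{eqSpread}.
\end{proof}

\begin{lem}\label{lemGas}
Let $(\zeta_1,\ldots,\zeta_m)$ have a repulsive density. For any Borel set $S$ and any $\eps>0$,
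$$\sum_j\p(\zeta_j\in S)\le C|S|,\qquad\sum_{i\ne j}\p(|\zeta_i-\zeta_j|\le\eps)\le Cm\eps^4.$$
\end{lem}

\begin{proof}
Fix $z\in\C$ and let $\mathcal N(r)$ be the number of points in $D(z,r)$. We first show that
\begin{equation}\label{eqCount}
\E\,\mathcal N(2)\le C.
\end{equation}
For $r\ge1$ and an integer $k\ge60r^2$, consider the event
$$\mathcal E_{r,k}:=\{\mathcal N(r)=k,\ \mathcal N(4r)\le16k\}.$$
Split it according to the set $I$ of the indices of the points in $D(z,r)$. On each piece, apply \eqref{eqSpread} with $R=3r$ and with $\mathcal P$ the set of all pairs in $I$. The shifted points stay in $D(z,4r)$, so $\mathcal N(4r)$ is unchanged. By translation invariance of Lebesgue measure,
$$\p(\mathcal E_{r,k})\le\me^{k(9r^2+1)}\Big(\frac23\Big)^{k(k-1)}\sum_{|I|=k}\p\big(\zeta_j\in D(z,4r)\ \forall j\in I,\ \mathcal N(4r)\le16k\big).$$
The last sum is at most $\binom{16k}k\le\me^{12k}$. As $\log\frac32>0.4$ and $k\ge60r^2$, we get
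$$\p(\mathcal E_{r,k})\le\exp\big(k(9r^2+13-0.4(k-1))\big)\le\me^{-k}.$$
Suppose now that $\mathcal N(1)\ge t\ge60$. Since $\mathcal N$ is bounded by $m$, there is a first $l\ge0$ such that $\mathcal N(4^{l+1})\le16\,\mathcal N(4^l)$. For this $l$ we have $\mathcal N(4^l)\ge16^lt$. Therefore
$$\p(\mathcal N(1)\ge t)\le\sum_{l\ge0}\ \sum_{k\ge16^lt}\p(\mathcal E_{4^l,k})\le C\me^{-t}.$$
Covering a disk of radius $2$ by unit disks proves \eqref{eqCount}.

Next apply \eqref{eqSpread} with $I=\{j\}$ and $\mathcal P=\emptyset$. Integrate against $R\,\ud R$ over $[1,2]$, and integrate out the other coordinates. This shows that the density of $\zeta_j$ at $z$ is at most $C\,\p(|\zeta_j-z|\le2)$. Summing over $j$ and using \eqref{eqCount} proves the first claim.

The same argument with $\mathcal P=\{\{i,j\}\}$ shows that, given $\zeta_i$, the density of $\zeta_j$ at $z$ is at most
$$C|z-\zeta_i|^2\,\p\big(|\zeta_j-z|\le2\,\big|\,\zeta_i\big).$$
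The conditional law of $(\zeta_j)_{j\ne i}$ is repulsive. By \eqref{eqCount}, the sum of these bounds over $j\ne i$ is thus at most $C|z-\zeta_i|^2$. Integrating over $z\in D(\zeta_i,\eps)$ and summing over $i$ proves the second claim.
\end{proof}

The last lemma deals with collisions on the real axis. Its idea is to compare a nearly double real eigenvalue with a conjugate pair at distance of order one. If $X$ is real and leaves a plane invariant, we write the two eigenvalues of its restriction as $\lambda_\pm=x\pm\sqrt\delta$, with $x,\delta\in\R$.

\begin{lem}\label{lemPlane}
Let $\K=\R$, $\eps\le1$, $L\in[1,\infty]$ and $S_L:=\{|\Re\zeta|\le L+2,\ |\Im\zeta|\le2\}$. The mean number of invariant planes of $X$ with $|x|\le L$ and $|\delta|\le\eps^2$ is at most $C\eps^2$ times the mean number of non real eigenvalues in $S_L$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thSchur} with block sizes $(2,n-2)$. Freeze everything but $B_1$, and let $P$ be the characteristic polynomial of $B_2$ (if $n=2$, take $P=1$). In the coordinates \eqref{eqBlock} we have $\delta=u-b^2$. Up to a factor depending only on the frozen variables, invariant planes are counted by the measure
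$$\mathsf m:=\me^{-x^2-b^2-u}\,\bar g(x,b,\sqrt u)\,|P(\lambda_+)P(\lambda_-)|\,\ud x\,\ud b\,\ud u,\qquad x\in\R,\quad b,u\ge0.$$
It is enough to prove that
\begin{equation}\label{eqGoal}
\mathsf m\big(|x|\le L,\ |\delta|\le\eps^2\big)\le C\eps^2\,\mathsf m\big(\delta<0,\ \lambda_+\in S_L\big),
\end{equation}
and then to integrate over the frozen variables. Set
$$F_b(x):=\me^{-x^2-2b^2}\,\bar g\big(x,b,\sqrt{b^2+1}\big),\qquad J(b):=\int_{S_L}F_b(\Re\zeta)\,|P(\zeta)|^2\,|\Im\zeta|\,\ud\zeta.$$

We start with the left side of \eqref{eqGoal}. If $|\delta|\le1$, the monotonicity of $\bar g$ shows that the density of $\mathsf m$ is at most $\me\,F_b(x)|P(\lambda_+)P(\lambda_-)|$. Fix $x$ and $b$. Since $t\mapsto\log F_b(t)+t^2$ is convex, there is $a\in\R$ such that
$$F_b(t)\ge F_b(x)\,\me^{2a(t-x)-(t-x)^2}\qquad\text{for all }t\in\R.$$
Let $Q(\zeta):=P(\zeta)\me^{a(\zeta-x)}$. As $\lambda_++\lambda_-=2x$, we have $Q(\lambda_+)Q(\lambda_-)=P(\lambda_+)P(\lambda_-)$. Moreover,
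$$F_b(x)|Q(\zeta)|^2\le\me^4F_b(\Re\zeta)|P(\zeta)|^2\qquad\text{on }D(x,2).$$
Consider a circle of center $\lambda_\pm$ and radius $R\in[\frac12,1]$. By subharmonicity of $\log|Q|$, \eqref{eqSin} and Jensen's inequality, $|Q(\lambda_\pm)|^2$ is at most $4$ times the mean of $|Q(\zeta)|^2|\Im\zeta|$ over this circle. These circles lie in $D(x,2)$. Averaging over $R$, we obtain
$$F_b(x)\,|P(\lambda_+)P(\lambda_-)|\le C\int_{D(x,2)}F_b(\Re\zeta)\,|P(\zeta)|^2\,|\Im\zeta|\,\ud\zeta.$$
For given $b$, the variable $u$ ranges over an interval of length at most $2\eps^2$. Integrating over $u$, $|x|\le L$ and $b$, we see that the left side of \eqref{eqGoal} is at most $C\eps^2\int_0^\infty J(b)\,\ud b$. By monotonicity of $\bar g$ again, $J(b)\le\me^6J(b+1)$ for $b\le1$. So the left side is at most $C\eps^2\int_1^\infty J(b)\,\ud b$.

By \eqref{eqEll}, the mass on the right side of \eqref{eqGoal} equals
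$$\frac12\int_0^\infty\!\!\int_{S_L}\me^{-|\zeta|^2-2u}\,h_u(\zeta)\,\bar g\big(x,\sqrt{u+y^2},\sqrt u\big)\,|P(\zeta)|^2\,\ud\zeta\,\ud u,\qquad\zeta=x+\ii y.$$
Keep only the values $u=t^2+1$ with $t\ge1$. Since $|y|\le2$, we have
$$h_u(\zeta)\,\ud u\ge\frac{2t\,|y|}{\sqrt{t^2+5}}\,\ud t\ge c|y|\,\ud t,\qquad\me^{-|\zeta|^2-2u}\,\bar g\big(x,\sqrt{u+y^2},\sqrt u\big)\ge\me^{-6}F_t(x).$$
This mass is therefore at least $c\int_1^\infty J(t)\,\ud t$, which proves \eqref{eqGoal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thGap}]
Part (i) and the bound on the mean number of non real eigenvalues follow from Lemmas \ref{lemMix} and \ref{lemGas}. In the real case, the latter bound uses that each non real eigenvalue is some $\zeta_j$ or $\bar\zeta_j$.

We turn to \eqref{eqReal}, which is trivial for $\eps>1$. Let $\eps\le1$. Suppose that $\spr(X)\le L$ and that two eigenvalues are at distance at most $\eps$. There are three cases.
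\begin{itemize}
\item[(a)] Both are real. Their eigenvectors span an invariant plane with $|x|\le L$ and $0<\delta\le\eps^2/4$.
\item[(b)] One of them is not real, and the other is not in the same open half-plane. Then the former has imaginary part at most $\eps$ in absolute value. With its conjugate, it defines an invariant plane with $|x|\le L$ and $-\eps^2\le\delta<0$.
\item[(c)] Both lie in the upper, or both in the lower, open half-plane.
\end{itemize}
The mean number of non real eigenvalues in $S_L$ is at most $\min(n,C|S_L|)\le C\min(n,L)$. By Lemma \ref{lemPlane}, cases (a) and (b) together have probability at most $C\min(n,L)\eps^2$.

In case (c), with conditional probability at least $1/2$, the coins of Lemma \ref{lemMix} produce two points with $|\zeta_i-\zeta_j|\le\eps$. By Lemma \ref{lemGas}, this case has probability at most $Cn\eps^4$. This proves \eqref{eqReal}, and the first assertion of (ii) follows by taking $L=\infty$.
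\end{proof}

For Theorem \ref{thGin}, we replace averaging by a Hilbert space argument. Let $\mathcal F$ be the space of entire functions that are square integrable for $\pi^{-1}\me^{-|z|^2}\ud z$. Its reproducing kernel is $\me^{z\bar w}$. Elements of $\mathcal F^{\otimes m}$ are viewed as entire functions of $m$ variables, and $\Psi|_{\lambda_i=w}\in\mathcal F^{\otimes(m-1)}$ is obtained by setting the $i$-th variable equal to $w$.

\begin{lem}\label{lemPauli}
Let $\mathcal H$ be a closed subspace of $\mathcal F$ with reproducing kernel $K_{\mathcal H}$. Let $\Psi\in\mathcal H^{\otimes m}$ vanish whenever two of its variables are equal. Then for any $w\in\C$,
$$\sum_{i=1}^m\big\|\Psi|_{\lambda_i=w}\big\|^2\le K_{\mathcal H}(w,w)\,\|\Psi\|^2.$$
\end{lem}

\begin{proof}
If $K_{\mathcal H}(w,w)=0$, both sides vanish. Otherwise, let $\Pi_i$ be the orthogonal projection onto the line spanned by $K_{\mathcal H}(\cdot,w)$, acting on the $i$-th factor of $\mathcal H^{\otimes m}$. By the reproducing property,
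$$\big\|\Psi|_{\lambda_i=w}\big\|^2=K_{\mathcal H}(w,w)\,\|\Pi_i\Psi\|^2.$$
For $i\ne j$, the function $\Pi_i\Pi_j\Psi$ is a multiple of $\Psi|_{\lambda_i=\lambda_j=w}$, which is zero. Hence the vectors $\Pi_i\Psi$ are pairwise orthogonal, and
$$\Big\|\sum_i\Pi_i\Psi\Big\|^2=\sum_i\|\Pi_i\Psi\|^2=\Big\langle\Psi,\sum_i\Pi_i\Psi\Big\rangle\le\|\Psi\|\,\Big\|\sum_i\Pi_i\Psi\Big\|.$$
It follows that $\sum_i\|\Pi_i\Psi\|^2\le\|\Psi\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thGin}]
We may assume $k<n$, since otherwise $\rho_{k+1}=0$. We return to the complex case of Lemma \ref{lemMix}. Here $f(UTU^*)$ is proportional to $\me^{-\|T-U^*AU\|^2}$. Setting $d_j:=(U^*AU)_{jj}$, the conditional density of $\lambda$ given $(U,N)$ is therefore
\begin{equation}\label{eqMixGauss}
|\Psi(\lambda)|^2\prod_{j=1}^n\frac{\me^{-|\lambda_j|^2}}\pi,\qquad\Psi(\lambda):=c_d\,\Delta(\lambda)\,\me^{\sum_j\bar d_j\lambda_j},
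\end{equation}
where $c_d$ is chosen so that $\|\Psi\|=1$. Inequality \eqref{eqRatio} is linear in the law of $\lambda$, so it suffices to prove it for \eqref{eqMixGauss}.

For a $k$-tuple $\mathbf i=(i_1,\ldots,i_k)$ of distinct indices, let $\Psi_{\mathbf i}$ be $\Psi$ with $\lambda_{i_a}$ set equal to $z_a$ for $1\le a\le k$. Write $w=z_{k+1}$ and $\kappa=\prod_{a\le k}\pi^{-1}\me^{-|z_a|^2}$. Then
$$\rho_k(z_1,\ldots,z_k)=\kappa\sum_{\mathbf i}\|\Psi_{\mathbf i}\|^2,\qquad\rho_{k+1}(z_1,\ldots,z_k,w)=\kappa\,\frac{\me^{-|w|^2}}\pi\sum_{\mathbf i}\sum_{j\notin\mathbf i}\big\|\Psi_{\mathbf i}|_{\lambda_j=w}\big\|^2.$$
Let $\mathcal H\subset\mathcal F$ be the subspace of functions vanishing at $z_1,\ldots,z_k$. Because of the factor $\Delta$, each $\Psi_{\mathbf i}$ belongs to $\mathcal H^{\otimes(n-k)}$ and vanishes when two of its variables are equal. Lemma \ref{lemPauli} gives
$$\rho_{k+1}(z_1,\ldots,z_k,w)\le\frac{\me^{-|w|^2}}\pi\,K_{\mathcal H}(w,w)\,\rho_k(z_1,\ldots,z_k).$$
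Now $K_{\mathcal H}(w,w)$ is the squared distance in $\mathcal F$ from $z\mapsto\me^{z\bar w}$ to the span of the functions $z\mapsto\me^{z\bar z_a}$, $a\le k$. It is thus a ratio of Gram determinants:
$$\frac{\me^{-|w|^2}}\pi\,K_{\mathcal H}(w,w)=\frac{\me^{-|w|^2}}\pi\,\frac{\det[\me^{z_a\bar z_b}]_{a,b\le k+1}}{\det[\me^{z_a\bar z_b}]_{a,b\le k}}=\frac{\rho_{k+1}^\infty(z_1,\ldots,z_k,w)}{\rho_k^\infty(z_1,\ldots,z_k)}.$$
This proves \eqref{eqRatio}. The bound $\rho_k\le\rho_k^\infty$ follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corGin}]
Part (i) is the inequality $\rho_1\le1/\pi$. For $k=1$, \eqref{eqRatio} reads
$$\rho_2(z,w)\le\rho_1(z)\,\frac{1-\me^{-|z-w|^2}}\pi.$$
Since $\int\rho_1=n$, the mean number of pairs in (ii) is at most $\frac n2\int_0^{\eps^2}(1-\me^{-t})\,\ud t\le n\eps^4/4$.

The probability in (iii) is at most $\frac1{k!}\int_{D(z,r)^k}\rho_k^\infty$. As $\rho_k^\infty$ is translation invariant, we may take $z=0$. The kernel defining $\rho_k^\infty$, restricted to $D(0,r)$, has the eigenfunctions $\zeta^{j-1}\me^{-|\zeta|^2/2}$, $j\ge1$, with eigenvalues
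$$\kappa_j=\frac1{(j-1)!}\int_0^{r^2}t^{j-1}\me^{-t}\,\ud t\le\frac{r^{2j}}{j!}.$$
Our bound is then equal to $\sum_{j_1<\cdots<j_k}\kappa_{j_1}\cdots\kappa_{j_k}$. Write $j_a=a+\mu_a$ with $0\le\mu_1\le\cdots\le\mu_k$. Using $r\le1$ and $(a+\mu_a)!\ge2^{\mu_a}a!$, we find that the sum is at most
$$\frac{r^{k(k+1)}}{1!\cdots k!}\sum_\mu2^{-(\mu_1+\cdots+\mu_k)}\le\frac{r^{k(k+1)}}{1!\cdots k!}\prod_{i\ge1}\frac1{1-2^{-i}}\le\frac{4r^{k(k+1)}}{1!\cdots k!}.\qedhere$$
\end{proof}

\section{Appendix}

\subsection{Change of variables in the block Schur decomposition}
The formula below is classical for complete triangularizations \cite{Gin,Ed}; see also \cite{BZ}. We need it for general block sizes and for densities with no invariance, so we include a proof.

Let $\nu=(n_1,\ldots,n_s)$ be positive integers with sum $n$. Let $\mathcal T_\nu$ be the space of block upper triangular matrices over $\K$ with these block sizes. Let $\mathcal U$ be the orthogonal or unitary group, with Haar measure $\ud U$. A flag of type $\nu$ is a chain of subspaces $V_1\subset\cdots\subset V_s=\K^n$ with $\dim V_i=n_1+\cdots+n_i$.

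A flag invariant under $M$ corresponds to a decomposition $M=UTU^*$ with $U\in\mathcal U$ and $T\in\mathcal T_\nu$. It determines the diagonal blocks $B_1,\ldots,B_s$ of $T$ up to conjugation. We write $\Res(B,B')$ for the product of the differences $\mu-\mu'$, where $\mu$ and $\mu'$ run over the complex eigenvalues of $B$ and $B'$.

\begin{Th}\label{thSchur}
There is a constant $c_\nu>0$, depending only on $\nu$ and $\K$, with the following property. Let $f\ge0$ be a measurable function on $n\times n$ matrices, and let $\Phi\ge0$ be a measurable function of the spectra of $B_1,\ldots,B_s$. Then
$$\int f(M)\sum_{\mathcal V}\Phi\ \ud M=c_\nu\int_{\mathcal U}\int_{\mathcal T_\nu}f(UTU^*)\,\Phi\,\prod_{i<j}|\Res(B_i,B_j)|^\beta\,\ud T\,\ud U,$$
where $\mathcal V$ runs over the flags of type $\nu$ that are invariant under $M$.
\end{Th}

\begin{proof}
The pairs $(\mathcal V,M)$ with $\mathcal V$ invariant under $M$ form a vector bundle over the flag manifold, with fibers $U\mathcal T_\nu U^*$. Its real dimension is $\beta n^2$. Endow it with the image of $\ud U\,\ud T$, which is the invariant measure on the base times Lebesgue measure on the fibers. By the area formula, it suffices to compute the Jacobian of the projection $(\mathcal V,M)\mapsto M$.

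Near the flag defined by $U$, use the coordinates $(Z,T)$, where $Z$ is strictly block lower triangular and
$$M=U\me^{Z-Z^*}T\,\me^{Z^*-Z}U^*.$$
At $Z=0$, the measure on the bundle is a constant multiple of $\ud Z\,\ud T$, and the differential of the projection is
$$(\dot Z,\dot T)\longmapsto U\big(\dot T+[\dot Z,T]-[\dot Z^*,T]\big)U^*.$$
Conjugation by $U$ is an isometry, and $[\dot Z^*,T]\in\mathcal T_\nu$. So the Jacobian is that of the map sending $\dot Z$ to the strictly block lower part of $[\dot Z,T]$. For $i>j$, the block $(i,j)$ of $[\dot Z,T]$ is
$$\dot Z_{ij}B_j-B_i\dot Z_{ij}+\sum_{l<j}\dot Z_{il}T_{lj}-\sum_{l>i}T_{il}\dot Z_{lj}.$$
The two sums only involve blocks of $\dot Z$ that are farther from the diagonal. The map is therefore block triangular, with diagonal blocks $Y\mapsto YB_j-B_iY$. The determinant of such a block over $\K$ is $\pm\Res(B_i,B_j)$, so its real Jacobian is $|\Res(B_i,B_j)|^\beta$.
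\end{proof}

\subsection{Real $2\times2$ blocks and convexity}
Write a real $2\times2$ matrix as
\begin{equation}\label{eqBlock}
B=\begin{pmatrix}x+\Re w&\Im w+b\\ \Im w-b&x-\Re w\end{pmatrix},\qquad x,b\in\R,\quad w=\sqrt u\,\me^{\ii\theta}.
\end{equation}
Its eigenvalues are $x\pm\sqrt{u-b^2}$, and
$$\me^{-\|B\|^2/2}\,\ud B=2\,\me^{-x^2-b^2-u}\,\ud x\,\ud b\,\ud u\,\ud\theta.$$
The eigenvalues depend neither on $\theta$ nor on the sign of $b$, so we average over these and take $b\ge0$. When $b^2>u$, the eigenvalue in the upper half-plane is $\zeta=x+\ii y$, where $b=\sqrt{u+y^2}$. In that region,
\begin{equation}\label{eqEll}
\me^{-x^2-b^2-u}\,\ud x\,\ud b\,\ud u=\me^{-|\zeta|^2-2u}\,h_u(\zeta)\,\ud\zeta\,\ud u.
\end{equation}

\begin{lem}\label{lemConv}
Let $g$ be a positive log-convex function of $m$ real $2\times2$ matrices. For $x\in\R^m$ and $b,r\in[0,\infty)^m$, let $\bar g(x,b,r)$ be the mean of $g$ over the matrices with coordinates $(x_j,\pm b_j,r_j\me^{\ii\theta_j})$, the signs and the angles being independent and uniform. Then $\log\bar g$ is convex, and it is nondecreasing in each $b_j$ and each $r_j$. Consequently, for fixed $u\in[0,\infty)^m$, the function
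$$(x,y)\longmapsto\log\bar g\Big(x,\big(\sqrt{u_j+y_j^2}\big)_j,(\sqrt{u_j})_j\Big)$$
is convex on $\R^{2m}$.
\end{lem}

\begin{proof}
The same formula defines $\bar g$ for all real $b$ and $r$. For fixed signs and angles, the matrices are linear in $(x,b,r)$. By H\"older's inequality, a mean of log-convex functions is log-convex, so $\log\bar g$ is convex. It is also even in each $b_j$ and each $r_j$, hence nondecreasing in these variables on $[0,\infty)$. The last assertion follows because $y\mapsto\sqrt{u+y^2}$ is convex and nonnegative.
\end{proof}

\end{document}
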